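\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\operatorname{id}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[2]{\lVert#1\rVert_{#2}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\dman}{d_{\mathcal M}}
\allowdisplaybreaks[2]

\title{Convergence of high-order BGN/BDF methods for mean curvature flow and surface diffusion of closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the BGN/BDF$q$ methods of Jiang, Su and Zhang, $2\le q\le6$, converge with order $q$ in time for mean curvature flow and surface diffusion of closed surfaces of any genus. The methods use linear finite elements with mass lumping and no stabilization. For time steps $c_0h\le\tau\le h^\theta$, with arbitrary $c_0,\theta>0$, the meshes remain regular and the error in the manifold distance is $O(\tau^q+h^2|\log h|)$. The proof has two parts. First, we reparametrize the exact flow so that it satisfies all predictor and corrector stages with a defect of order $q$. Second, we separate the normal from the tangential error and absorb the latter into the reference parametrization after every step. We also give a starting procedure with the required accuracy.
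\end{abstract}

\section{Introduction}\label{sec:intro}

The parametric finite element methods of Barrett, Garcke and N\"urnberg (BGN) \cite{BGN07,BGN08,BGN20} prescribe only the normal velocity of an evolving surface. The tangential motion of the vertices is left to a discrete curvature equation, and in practice it avoids the mesh degeneration seen with Dziuk's method \cite{Dziuk}. The classical BGN step is of first order in time, and raising this order is delicate: a backward differentiation formula (BDF) assembled on an extrapolated surface can destroy the mesh \cite{DuanLi,JSZ}. Jiang, Su and Zhang \cite{JSZ} found that this does not happen in computations if the surface for the BDF step of order $q$ is predicted by the method of order $q-1$. They observed order $q$ in the manifold distance \cite{ZJB} for $q=2,3,4$ and indicated the extension to $q=5,6$. Other high-order BGN schemes have been proposed in \cite{JSZ2,MaRao,JST,PJJ}. To our knowledge, the convergence of the BGN/BDF methods has remained open, for curves as well as for surfaces.

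Error estimates of high order in time are available for different methods, in which the whole velocity is given by an equation. Examples are the methods for closed surfaces in \cite{KLL19,KLL21}, which also evolve the normal and the curvature, and the schemes for curves in \cite{DN}. Hu and Li \cite{HuLi} identified the formal limit of the BGN tangential motion, which minimizes the deformation rate, and convergent methods that impose this motion are given in \cite{HuLi,HLT}. Bai and Li \cite{BaiLi25} proved convergence for a stabilized BGN method for curves. These analyses use an equation for the tangential velocity that the BGN/BDF methods do not contain.

The first results without stabilization are recent. Curve shortening flow was treated by Li \cite{Li1} through a backward error analysis, and by Rao \cite{Rao} under the condition $h\le c\tau^2$. For closed surfaces, Li \cite{Li2} proved an error bound $O(h^2)$ for mean curvature flow with elements of degree at least six and $\tau\sim h^2$, assuming that certain approximation flows exist and are regular. All three papers concern the first-order method and a second-order flow. Two further difficulties arise for the BGN/BDF methods. First, the tangential motion depends on $\tau$ and on all predictor stages, so there is no fixed parametrization against which one can expect order $q$. The starting values have to fit this tangential motion as well. Second, with linear elements the tangential consistency error is $O(h^2)$ in every step, without a factor $\tau$. Its sum $h^2/\tau$ is larger than the error to be proved, and an $H^1$ estimate combined with an inverse inequality does not control the shape of the triangles.

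In this paper, we prove the error bound $O(\tau^q+h^2|\log h|)$ for $2\le q\le6$, for both mean curvature flow and surface diffusion. The only assumption on the solution is that the exact surfaces are smooth and embedded. The admissible time steps $c_0h\le\tau\le h^\theta$ include the balanced choice $\tau\sim h^{2/q}$ for every $q$. For the first difficulty, we use approximation flows obtained by an expansion in $\tau$, as in \cite{Li1,Li2}; comparison with corrected solutions goes back to Strang \cite{Strang}. We correct only the tangential velocity. Our approximation flows therefore parametrize the exact surfaces, and they exist on all of $[0,T]$ because they solve ordinary differential equations. The same expansion yields a starting procedure.

For the second difficulty, we use the linearization of the identity $\Delta\Id=-Hn$, which was employed in \cite[Section~4.1]{Li2} to control tangential errors. It splits the error equation of each linear solve into a scalar equation for the normal error and an elliptic equation for the tangential increment. We estimate both in $L^2$ and in $W^{1,p}$ with large $p$. After every step we project the computed surface onto the exact one and use this projection as the new reference parametrization, in the spirit of the projection error of Bai and Li \cite{BaiLi24}. The accumulated tangential error then affects only the mesh constants, while the height of the computed surface over the exact one satisfies a perturbed BDF equation.

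Section~\ref{sec:method} describes the method and states Theorem~\ref{thm:main}. The approximation flows are constructed in Section~\ref{sec:flows}, and the theorem is proved in Section~\ref{sec:proof}. Appendix~\ref{app:start} contains the analysis of the starting procedure.

\section{The BGN/BDF method and the main result}\label{sec:method}

\subsection{The exact flow}

Let $\Gamma(t)\subset\R^3$, $0\le t\le T$, be a $C^\infty$ family of closed, connected, embedded surfaces. We write $\nabla$ and $\Delta$ for the surface gradient and the Laplace--Beltrami operator, $n$ for the outward unit normal, $H=\nabla\cdot n$ and $P=I-n\otimes n$. The normal velocity is
\begin{equation}\label{eq:flow}
 V=-(-\Delta)^sH,\qquad s\in\{0,1\}.
\end{equation}
This is mean curvature flow for $s=0$ and surface diffusion for $s=1$. We put $L=(-\Delta)^{s+1}$. The closest point projection $\Pi_t$ onto $\Gamma(t)$ and the signed distance $d_t$ are smooth in a tubular neighborhood whose width is independent of $t$.

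Let $W_0$ be the tangential field with $P\Delta(Vn+W_0)=0$; see Lemma~\ref{lem:elliptic}. The flow $Y^{[0]}(t):\Gamma(0)\to\Gamma(t)$ of $Vn+W_0$ is the parametrization with minimal deformation rate \cite{HuLi}.

The $L^2$ inner product is $(\cdot,\cdot)$. The norms of $L^r$ and $W^{1,r}$ are $\norm{\cdot}{r}=\norm{\cdot}{0,r}$ and $\norm{\cdot}{1,r}$, and $r'$ is the conjugate exponent. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $h$, $\tau$ and the time. The Gagliardo--Nirenberg inequality in two dimensions implies
\begin{equation}\label{eq:GN}
 \norm{f}{r}\lesssim\norm{f}{2}^{1/2}\norm{f}{1,r}^{1/2}\le\tau^{-1/2}\norm{f}{2}+\tau^{1/2}\norm{f}{1,r},\qquad 2\le r\le\infty .
\end{equation}
We also use that a map between two of the surfaces $\Gamma(t)$ is a bi-Lipschitz homeomorphism if it is sufficiently close in $W^{1,\infty}$ to a diffeomorphism. Indeed, it is injective by the triangle inequality and onto by invariance of domain.

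\subsection{Finite element spaces and lifts}

Let $\Gamma_h^0$ be a shape-regular, quasi-uniform polyhedral surface of mesh size $h$ with vertices on $\Gamma(0)$, such that $\Pi_0:\Gamma_h^0\to\Gamma(0)$ is bijective. Let $S_h$ be the space of continuous piecewise linear functions on $\Gamma_h^0$, and let $X_h^0\in S_h^3$ be the identity.

We call $X_h\in S_h^3$ \emph{$\kappa$-regular over} $\Gamma=\Gamma(t)$ if it has values in the tubular neighborhood, $\Lambda=\Pi_t\circ X_h$ is an orientation-preserving homeomorphism onto $\Gamma$, and
\[
 \kappa^{-1}|z|\le|\mathrm d\Lambda\,z|\le\kappa|z|,\qquad |\mathrm dX_h\,z|\le2\kappa|z|
\]
for all tangent vectors $z$ of all triangles. In this case $X_h\circ\Lambda^{-1}=\Id+un$, where $u=d_t\circ X_h\circ\Lambda^{-1}$ is the \emph{height function}. The \emph{lifted space} is $S=\{v\circ\Lambda^{-1}:v\in S_h\}$, and $I$ denotes nodal interpolation into $S$.

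\begin{lemma}\label{lem:FE}
Let $X_h$ be $\kappa$-regular over $\Gamma$, and let $h$ be small. With constants depending on $\kappa$, the following estimates hold for $v\in S$:
\begin{align}
 \norm{(1-I)f}{r}+h\norm{(1-I)f}{1,r}&\lesssim h^2\norm{f}{W^{2,r}},&&2\le r\le\infty,\label{eq:interp}\\
 \norm{v}{j,r}&\lesssim h^{i-j+2/r-2/\varrho}\norm{v}{i,\varrho},&&0\le i\le j\le1,\ \varrho\le r,\label{eq:inverse}\\
 \norm{(1-I)(gv)}{r}+h\norm{(1-I)(gv)}{1,r}&\lesssim h^2\norm{g}{C^2}\norm{v}{1,r},&&1\le r\le\infty,\label{eq:super}\\
 \norm{v}{1,p}&\lesssim\norm{v}{p}+\sup_{\chi\in S}\frac{(\nabla v,\nabla\chi)}{\norm{\chi}{1,p'}},&&2\le p<\infty.\label{eq:infsup}
\end{align}
\end{lemma}

\begin{proof}
On each triangle $X_h$ is affine with bounded gradient, so $\Lambda$ has bounded second derivatives there. Hence \eqref{eq:interp}--\eqref{eq:super} follow from the usual estimates on flat triangles.

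For a shape-regular, quasi-uniform polyhedron with vertices on $\Gamma(t)$, the Ritz projection of $1-\Delta$ onto the lifted linear elements is bounded in $W^{1,r}$ for $1\le r\le\infty$, uniformly in $h$ and $t$; see \cite[Theorem~3.2]{Demlow} and \cite[Section~3.4]{BKL}. Since $1-\Delta:W^{1,p}\to W^{-1,p}$ is an isomorphism, this gives \eqref{eq:infsup} when the vertices of $X_h$ lie on $\Gamma$. In general, let $X_*\in S_h^3$ interpolate $\Lambda$. Both $X_*$ and $\Pi_t\circ X_*$ differ from $\Lambda$ by $O(h)$ in $W^{1,\infty}$, so \eqref{eq:infsup} holds for the lifted space of $X_*$. The stiffness forms of the two lifts differ by $O(h)\norm{v}{1,p}\norm{\chi}{1,p'}$, and this term is absorbed.
\end{proof}

\subsection{The method and the main theorem}

Let $\wt X_h\in S_h^3$ define a polyhedron with nondegenerate triangles and piecewise constant unit normal $\wt n_h$. On this polyhedron, let $\langle\cdot,\cdot\rangle$ be the $L^2$ inner product and $\langle\cdot,\cdot\rangle^h$ its approximation by the vertex rule on each triangle. Put $b^h(f,g)=\langle f,g\rangle^h$ if $s=0$ and $b^h(f,g)=\langle\nabla f,\nabla g\rangle$ if $s=1$. Given $\alpha>0$ and $G_h\in S_h^3$, a \emph{BGN solve} determines $X_h\in S_h^3$ and $H_h\in S_h$ from
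\begin{subequations}\label{eq:solve}
\begin{align}
 \langle D_h\cdot\wt n_h,\chi\rangle^h+b^h(H_h,\chi)&=0\qquad\forall\chi\in S_h,\\
 \langle H_h,\phi\cdot\wt n_h\rangle^h-\langle\nabla X_h,\nabla\phi\rangle&=0\qquad\forall\phi\in S_h^3,
\end{align}
\end{subequations}
where $D_h=(\alpha X_h+G_h)/\tau$. The BDF coefficients are given by
\[
 \delta_l(\zeta)=\sum_{i=1}^l\frac{(1-\zeta)^i}{i}=\sum_{j=0}^l\delta_{l,j}\zeta^j .
\]

Let $t_m=m\tau$. One step of the BGN/BDF$q$ method \cite[Section~3]{JSZ} consists of $q$ solves. Set $X_{h,0}^{m+1}=X_h^m$. For $l=1,\dots,q$, compute $X_{h,l}^{m+1}$ from \eqref{eq:solve} with
\begin{equation}\label{eq:stages}
 \wt X_h=X_{h,l-1}^{m+1},\qquad\alpha=\delta_{l,0},\qquad G_h=\sum_{j=1}^l\delta_{l,j}X_h^{m+1-j}.
\end{equation}
Then $X_h^{m+1}=X_{h,q}^{m+1}$ and $\Gamma_h^{m+1}=X_h^{m+1}(\Gamma_h^0)$. The stage $l=1$ is the classical BGN step.

We compute the starting values by a defect correction \cite{Stetter}. Let $U:\R\to S_h^3$ be a polynomial of degree at most $q-1$ with $U(0)=X_h^0$. For $0\le m\le q-2$, let $\mathcal T_m(U)$ be the result of the first $q-1$ stages \eqref{eq:stages} with every $X_h^j$ replaced by $U(j)$, and set $\Theta_m(U)=\mathcal T_m(U)-U(m+1)$. A \emph{correction} replaces $U$ by $U+\varrho$, where $\varrho$ is the polynomial of degree at most $q-1$ with $\varrho(0)=0$ and, for $0\le m\le q-2$,
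\begin{equation}\label{eq:corrections}
 \text{(A)}\quad\varrho'(m+1)=\delta_{q-1,0}\,\Theta_m(U),\qquad\text{or}\qquad
 \text{(B)}\quad\varrho(m+1)-\varrho(m)=\Theta_m(U).
\end{equation}
Starting from $U\equiv X_h^0$, we apply (A) and then (B), and do this $q-1$ times. Finally we set $X_h^j=U(j)$ for $1\le j\le q-1$. This takes at most $2(q-1)^3$ solves. For $q=2$, the result $X_h^1$ is one classical BGN step, exactly as in \cite{JSZ}.

The manifold distance of two closed embedded surfaces is $\dman(\partial\Omega_1,\partial\Omega_2)=|\Omega_1\triangle\Omega_2|$.

\begin{theorem}\label{thm:main}
Let $\Gamma(t)$, $0\le t\le T$, be a smooth solution of \eqref{eq:flow}. Let $2\le q\le6$, $c_0>0$ and $0<\theta<1$. There are constants $h_0,\kappa,C>0$ such that the following holds whenever
\begin{equation}\label{eq:step}
 h\le h_0,\qquad c_0h\le\tau\le h^\theta .
\end{equation}
All linear systems of the BGN/BDF$q$ method and of its starting procedure are uniquely solvable up to time $T$. Each $X_h^m$ is $\kappa$-regular over $\Gamma(t_m)$, so that $\Gamma_h^m$ is embedded, and its height function $u^m$ satisfies
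\begin{equation}\label{eq:main}
 \max_{t_m\le T}\Bigl(\norm{u^m}{L^2(\Gamma(t_m))}+\dman\bigl(\Gamma_h^m,\Gamma(t_m)\bigr)\Bigr)\le C\bigl(\tau^q+h^2|\log h|\bigr).
\end{equation}
Moreover, the meshes converge to those of the flow with minimal deformation rate:
\begin{equation}\label{eq:mesh}
 \max_{t_m\le T}\norm{X_h^m-Y^{[0]}(t_m)\circ\Pi_0}{W^{1,\infty}(\Gamma_h^0)}\le C\tau^{1/4}.
\end{equation}
\end{theorem}

\begin{remark}
For $\tau\sim h^{2/q}$, the bound \eqref{eq:main} is $O(h^2|\log h|)$, which is the order of polyhedral interpolation up to the logarithm. We do not know whether the logarithm can be removed, and the theorem says nothing about $\tau\ll h$. For $q=3,4$, the starting values in \cite{JSZ} are computed with much smaller substeps. We do not analyze that choice. The theorem holds for any starting values that satisfy \eqref{eq:start} below.
\end{remark}

\section{Approximation flows and their defects}\label{sec:flows}

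\subsection{Expansion of a BGN solve}

We begin with the elliptic problem that governs the tangential motion; compare \cite[Section~3.1]{Li2}.

\begin{lemma}\label{lem:elliptic}
For $f\in H^2(\Gamma(t))$ and a tangential field $g\in L^2(\Gamma(t))^3$, there is a unique $v\in H^2(\Gamma(t))^3$ with $v\cdot n=f$ and $P\Delta v=g$. It satisfies $\norm{v}{H^2}\lesssim\norm{f}{H^2}+\norm{g}{2}$. If $f$ and $g$ are smooth in space and time, so is $v$.
\end{lemma}

\begin{proof}
Write $v=fn+\psi$ with $\psi$ tangential. The form $(\nabla\psi,\nabla\psi)$ vanishes only for constant vectors $\psi$, and no nonzero constant vector is everywhere tangent to a closed surface. By compactness, the form is coercive on tangential $H^1$ fields, uniformly in $t$. The assertions follow from the Lax--Milgram theorem and elliptic regularity.
\end{proof}

By a \emph{family} we mean a smooth function of $x\in\Gamma(t)$, $t\in[0,T]$ and $\tau\in[0,\tau_0]$, with $\tau_0$ small. We also allow $t$ to be fixed. In this section, $O(\tau^r)$ stands for $\tau^r$ times a family, so it includes bounds on all derivatives. A triple of families $(Z,\wt Z,G)$ is \emph{admissible} for $\alpha>0$ if
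\[
 Z=\Id+O(\tau),\qquad\wt Z=\Id+O(\tau),\qquad G=-\alpha\Id+O(\tau).
\]
Let $\wt n$, $\wt P$ and $\wt\Delta$ be the normal, the tangential projection and the Laplacian of $\wt Z(\Gamma(t))$, pulled back to $\Gamma(t)$. We define
\begin{equation}\label{eq:residual}
\begin{gathered}
 \overline D=(\alpha Z+G)/\tau,\qquad\overline H=-\wt n\cdot\wt\Delta Z,\\
 \cR(Z,\wt Z,G)=\bigl((\alpha Z+G)\cdot\wt n+\tau(-\wt\Delta)^s\overline H\bigr)\wt n+\wt P\wt\Delta(Z-\wt Z).
\end{gathered}
\end{equation}
Then $\overline D$ is a family and $\overline H=H+O(\tau)$. Since $\wt P\wt\Delta\wt Z=0$, the equation $\cR=0$ is the continuous version of \eqref{eq:solve}. We call an admissible triple \emph{consistent} if $\cR\cdot\wt n=O(\tau^{q+1})$ and $\wt P\cR=O(\tau^q)$, that is, if
\begin{equation}\label{eq:consistent}
 \overline D\cdot\wt n+(-\wt\Delta)^s\overline H=O(\tau^q),\qquad\overline H\wt n+\wt\Delta Z=O(\tau^q).
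\end{equation}

\begin{lemma}\label{lem:formal}
\textup{(i)} For $\wt Z=\Id+O(\tau)$ and $G=-\alpha\Id+O(\tau)$, there is a family $Z=\Id+O(\tau)$ with $\cR(Z,\wt Z,G)=O(\tau^{q+1})$.

\textup{(ii)} Let $r\ge1$, and let $(Z,\wt Z,G)$ and $(Z',\wt Z',G')$ be admissible for $\alpha$, both with $\cR=O(\tau^{r+1})$. Suppose that
\[
 \wt Z'-\wt Z=\tau^r\wt g+O(\tau^{r+1}),\qquad G'-G=\tau^r\widehat g+O(\tau^{r+1}).
\]
Then $Z'-Z=\tau^rg+O(\tau^{r+1})$, where $g$ is determined by
\begin{equation}\label{eq:formal}
 (\alpha g+\widehat g)\cdot n=0,\qquad P\Delta(g-\wt g)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The residual is a smooth function of $\tau$ and of finitely many derivatives of $(Z,\wt Z,G)$. For $\tau=0$ it vanishes at $(\Id,\Id,-\alpha\Id)$. Its derivative at this point in the direction $(g,\wt g,\widehat g)$ is
\[
 \bigl((\alpha g+\widehat g)\cdot n\bigr)n+P\Delta(g-\wt g),
\]
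which is invertible with respect to $g$ by Lemma~\ref{lem:elliptic}. Hence the Taylor coefficients of $Z$ of orders $1,\dots,q$ can be chosen successively so that those of $\cR$ vanish. This proves (i).

For (ii), suppose that $Z'-Z=\tau^ig+O(\tau^{i+1})$ with $1\le i\le r$. The coefficient of $\tau^i$ in the difference of the two residuals is the derivative above, with $\wt g$ and $\widehat g$ replaced by zero if $i<r$. This coefficient vanishes. Thus $g=0$ if $i<r$, and \eqref{eq:formal} holds if $i=r$.
\end{proof}

\subsection{The approximation flows}

We extend $\Gamma(t)$ smoothly to a slightly larger time interval and let $V$ denote the normal velocity of the extension. The law \eqref{eq:flow} is not required outside $[0,T]$. For smooth tangential fields $W_0,\dots,W_{q-2}$, let $Y_{t,t'}:\Gamma(t)\to\Gamma(t')$ be the flow of
\begin{equation}\label{eq:velocity}
 Vn+W_0+\tau W_1+\dots+\tau^{q-2}W_{q-2}.
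\end{equation}
These diffeomorphisms exist for all times and depend smoothly on $t$, $t'$ and $\tau$. Put
\[
 Z^+=Y_{t,t+\tau},\qquad G_l=\sum_{j=1}^l\delta_{l,j}Y_{t,t+(1-j)\tau},\qquad Z_0=\Id .
\]
For $1\le l\le q-1$, let $Z_l$ be given by Lemma~\ref{lem:formal}(i) with $\wt Z=Z_{l-1}$, $G=G_l$ and $\alpha=\delta_{l,0}$. Finally, let $Z_q=Z^+$.

\begin{proposition}\label{prop:flows}
The fields $W_0,\dots,W_{q-2}$ can be chosen such that $Z_{q-1}=Z^++O(\tau^q)$. Then all triples $(Z_l,Z_{l-1},G_l)$, $1\le l\le q$, are consistent, and $P\Delta(Vn+W_0)=0$.
\end{proposition}

\begin{proof}
The function $V+(-\Delta)^sH$ vanishes together with all its derivatives for $t\in[0,T]$. The BDF formula with $l$ steps has order $l$. For any choice of the fields $W_i$, we therefore have
\begin{equation}\label{eq:BDF-consistency}
 \cR(Z^+,Z^+,G_l)=O(\tau^{l+1})\qquad\text{with }\alpha=\delta_{l,0}.
\end{equation}

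Let $0\le r\le q-2$. Suppose that $W_0,\dots,W_{r-1}$ have been chosen, the remaining fields being zero, such that $Z_r=Z^++O(\tau^{r+1})$. For $r=0$ this is trivial. We apply Lemma~\ref{lem:formal}(ii) at order $r+1$ to the triples $(Z^+,Z^+,G_{r+1})$ and $(Z_{r+1},Z_r,G_{r+1})$, which is possible by \eqref{eq:BDF-consistency}. This gives
\[
 Z_{r+1}=Z^++\tau^{r+1}g+O(\tau^{r+2}),\qquad g\cdot n=0 .
\]
Let $W_r$ be a smooth tangential extension of $g$ to the larger time interval.

Adding $\tau^rW_r$ to the velocity changes $Y_{t,t+j\tau}$ by $j\tau^{r+1}W_r+O(\tau^{r+2})$. In particular, the leading term of the change in each $G_l$ is tangential and does not contribute to \eqref{eq:formal}. Applying Lemma~\ref{lem:formal}(ii) for $l=1,\dots,r+1$ in turn, we see that each $Z_l$ changes only by $O(\tau^{r+2})$. On the other hand, $Z^+$ changes by $\tau^{r+1}g+O(\tau^{r+2})$. Hence $Z_{r+1}=Z^++O(\tau^{r+2})$ for the new velocity. The first assertion follows by induction.

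The triples with $l<q$ are consistent by construction. For $l=q$, we start from \eqref{eq:BDF-consistency} and replace the second argument by $Z_{q-1}=Z^++O(\tau^q)$. Since $\delta_{q,0}Z^++G_q=O(\tau)$, the scalar factor in the first term of $\cR$ changes by $O(\tau^{q+1})$. The tangential term is $O(\tau^q)$. Finally, $Z_1=\Id+\tau(Vn+W_0)+O(\tau^2)$, and the tangential part of $\cR(Z_1,\Id,G_1)=O(\tau^{q+1})$ gives $P\Delta(Vn+W_0)=0$.
\end{proof}

From now on the velocity \eqref{eq:velocity} is fixed as in Proposition~\ref{prop:flows}. We write $\Gamma^m=\Gamma(t_m)$ and $Y^{m,j}=Y_{t_m,t_j}$.

\section{Proof of the main theorem}\label{sec:proof}

Throughout this section we assume \eqref{eq:step} with $h_0$ small, so that $\tau$ is small as well. We set
\[
 p=16/\theta,\qquad\gamma=1/(4p),\qquad\text{so that}\quad h^{-2/p}\le\tau^{-1/8}.
\]
Errors are measured in $L^2$ against a number $\eps$ and in $W^{1,p}$ against a number $\eta$, where
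\begin{equation}\label{eq:eps}
 h^2+\tau^q\le\eps\le\tau^{2-2\gamma},\qquad\eta=\eta(\eps)=h+\tau^{2\gamma}\eps^{1/2}.
\end{equation}
These conditions and $h\lesssim\tau$ imply
\begin{equation}\label{eq:eta}
 h\le\eta\lesssim\tau,\qquad\eta^2\lesssim h^2+\tau^{1/p}\eps\lesssim\eps,\qquad\eps/\tau\le\tau^{-3\gamma}\eta .
\end{equation}
If $e$ is the difference of a lifted finite element function and a family, then \eqref{eq:interp} and \eqref{eq:inverse} show that
\begin{equation}\label{eq:Lipschitz}
 \norm{e}{1,p}\lesssim\eta\quad\text{implies}\quad\norm{e}{1,\infty}\lesssim h^{-2/p}\eta\lesssim\tau^{7/8}.
\end{equation}

\subsection{The linearized curvature identity and the error equation}\label{subsec:error-equation}

Fix $\Gamma=\Gamma(t)$ and the lifted space $S$ of a $\kappa$-regular map over $\Gamma$. We identify functions in $S_h$ with their lifts. Let $X:\Gamma\to\R^3$ be close to $\Id$ in $W^{1,\infty}$. We denote by $\nu(X)$ the unit normal of $X(\Gamma)$ times the area element of $X$, and by $A(X;\cdot,\cdot)$ the stiffness form of $X(\Gamma)$ pulled back to $\Gamma$. The area element, $\nu(X)$ and the coefficients of $A(X;\cdot,\cdot)$ are smooth functions of $\nabla X$. The following identity is that of \cite[Section~4.1]{Li2}, with the variation of $\nu$ moved to the left.

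\begin{lemma}\label{lem:identity}
Let $e,\phi\in H^1(\Gamma)^3$, and let $Q(e,\phi)$ be the linearization of $X\mapsto A(X;X,\phi)-(H\nu(X),\phi)$ at $X=\Id$ in the direction $e$. Then
\[
 Q(e,\phi)=\bigl(\nabla(e\cdot n),\nabla(\phi\cdot n)\bigr)+\bigl(e\cdot\nabla H-|\nabla n|^2e\cdot n,\ \phi\cdot n\bigr).
\]
\end{lemma}

\begin{proof}
For smooth $X$ we have $A(X;X,\phi)=(H[X]\nu(X),\phi)$, where $H[X]$ is the mean curvature of $X(\Gamma)$. The linearization of $H[X]$ at $\Id$ is $-\Delta(e\cdot n)-|\nabla n|^2e\cdot n+e\cdot\nabla H$; see \cite[Lemma~39]{BGN20}. Integration by parts gives the identity for smooth $e$. The general case follows by density.
\end{proof}

Let $(Z,\wt Z,G)$ be a consistent triple, and let $\wt X_h,G_h\in S^3$. We assume that the data errors $\wt E=\wt X_h-\wt Z$ and $B=G_h-G$ satisfy, for some $M\ge1$,
\begin{equation}\label{eq:data}
 \norm{\wt E}{2}+\norm{B\cdot n}{2}+\tau^{1/4}\norm{B}{2}\le M\eps,\qquad\norm{\wt E}{1,p}\le M\eta .
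\end{equation}
In Sections~\ref{subsec:error-equation} and~\ref{subsec:solve}, hidden constants and $h_0$ may depend on $M$. By \eqref{eq:Lipschitz},
\begin{equation}\label{eq:predictor}
 \norm{\wt E}{1,\infty}+\norm{\wt n_h-n}{\infty}\lesssim\tau^{1/2}.
\end{equation}

Unique solvability of \eqref{eq:solve} follows as in \cite{BGN08}. Testing the homogeneous system with $(H_h,X_h)$ shows that $X_h$ is constant and $b^h(H_h,H_h)=0$. The two equations then give $X_h\cdot\nu_i=0$ and $H_h\nu_i=0$ at each vertex, where $\nu_i$ is the area-weighted mean of $\wt n_h$ around the vertex. By \eqref{eq:predictor}, the vectors $\nu_i$ are close to $n$. They are therefore nonzero and span $\R^3$, so $X_h=0$ and $H_h=0$.

For the solution of \eqref{eq:solve}, we define
\begin{gather*}
 E=X_h-Z,\qquad u=E\cdot n,\qquad w=E-\wt E,\qquad F=H_h-\overline H,\\
 e_D=D_h-I\overline D,\qquad e_H=H_h-I\overline H .
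\end{gather*}
Note that $D_h-\overline D=(\alpha E+B)/\tau$. For possibly discontinuous functions $f$ and $g$ that are affine on each triangle $K$ of $\Gamma_h^0$, the lumping error is
\[
 \ell_h(f,g)=\langle f,g\rangle^h-\langle f,g\rangle
 =\sum_K\frac{|\wt X_h(K)|}{12}\sum_{\text{edges }xx'\text{ of }K}\bigl(f(x)-f(x')\bigr)\bigl(g(x)-g(x')\bigr).
\]
Hence $\ell_h(f,f)\ge0$ and, with gradients taken on each triangle,
\begin{equation}\label{eq:lumping}
 |\ell_h(f,g)|\lesssim\norm{f}{2}\min\bigl(\norm{g}{2},h\norm{\nabla g}{2}\bigr),\qquad
 |\ell_h(f,g)|\lesssim h^2\norm{\nabla f}{\infty}\norm{\nabla g}{1}.
\end{equation}

The symbol $[f,g]_{ij}$ denotes an integral over $\Gamma$ of a bilinear expression in the derivatives of $f$ up to order $i$ and of $g$ up to order $j$, whose coefficients are families. Different occurrences may denote different forms. Integration by parts gives $|[f,g]_{ij}|\lesssim\norm{f}{H^k}\norm{g}{H^{i+j-k}}$ for each integer $k$. It also turns a form $[f,g]_{10}$ into a form $[f,g]_{01}$.

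\begin{lemma}[Error equation]\label{lem:error-equation}
There are linear functionals on $H^1$ of the form
\begin{align*}
 \cA_1(\chi)&=\tau^{-1}(\alpha u+B\cdot n,\chi)+(\nabla^sF,\nabla^s\chi)+[(E,B),\chi]_{00}+[\wt E,\chi]_{1s}+\tau[F,\chi]_{ss},\\
 \cA_2(\phi)&=(\nabla u,\nabla(\phi\cdot n))+(\nabla Pw,\nabla P\phi)-(F,\phi\cdot n)
 +[w\cdot n,P\phi]_{01}+[(E,\wt E),\phi\cdot n]_{01},\\
 \cA_3(\phi)&=\tau[(E,\wt E),\phi]_{11}+\tau[F,\phi]_{00},
\end{align*}
such that, for all $\chi\in S$ and $\phi\in S^3$,
\begin{align}
 \cA_1(\chi)+\ell_h(e_D\cdot\wt n_h,\chi)+(1-s)\ell_h(e_H,\chi)&=\rho_1(\chi),\label{eq:E1}\\
 \cA_2(\phi)+\cA_3(\phi)-\ell_h(e_H,\phi\cdot\wt n_h)&=\rho_2(\phi).\label{eq:E2}
\end{align}
The remainders satisfy
\begin{align*}
 |\rho_1(\chi)|&\lesssim\int_\Gamma|\nabla\wt E|\Bigl(\frac{|E|+|B|}{\tau}|\chi|+\bigl(|\nabla^sF|+|\nabla\wt E|\bigr)\bigl(|\chi|+|\nabla^s\chi|\bigr)\Bigr)+\tau^q\norm{\chi}{1}+h^2\norm{\nabla\chi}{1},\\
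 |\rho_2(\phi)|&\lesssim\int_\Gamma|\nabla\wt E|\Bigl(|F||\phi|+\bigl(|\nabla\wt E|+|\nabla E|\bigr)\bigl(|\phi|+|\nabla\phi|\bigr)\Bigr)+\tau^q\norm{\phi}{1}+h^2\norm{\nabla\phi}{1}.
\end{align*}
\end{lemma}

\begin{proof}
We pull \eqref{eq:solve} back to $\Gamma$ and subtract the weak form of \eqref{eq:consistent}. The defects give the terms with $\tau^q$ in the remainders. By \eqref{eq:lumping}, the lumping errors of $I\overline D$ and $I\overline H$ give the terms with $h^2$. The other lumping errors are kept in \eqref{eq:E1} and \eqref{eq:E2}.

In the exactly integrated terms, we expand the coefficients that depend on $\nabla\wt X_h$ about $\nabla\wt Z$. Since \eqref{eq:solve} is linear in $(X_h,H_h)$, every term that is not linear in the errors contains a factor $\nabla\wt E$. These terms give the integrals in the remainders. For example,
\begin{align*}
 D_h\cdot\nu(\wt X_h)-\overline D\cdot\nu(\wt Z)
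 &=\frac{\alpha E+B}{\tau}\cdot\Bigl(n+\bigl(\nu(\wt Z)-n\bigr)+O(|\nabla\wt E|)\Bigr)\\
 &\quad+\overline D\cdot\nu'(\wt Z)\nabla\wt E+O(|\nabla\wt E|^2),
\end{align*}
where $\nu(\wt Z)-n=O(\tau)$. The term $b^h$ contributes $(\nabla^sF,\nabla^s\chi)+\tau[F,\chi]_{ss}+[\wt E,\chi]_{1s}$ in the same way. This proves \eqref{eq:E1}.

In the linear part of the second equation, we replace $(Z,\wt Z,\overline H)$ by $(\Id,\Id,H)$ in the coefficients, at the cost of $\cA_3$. What remains is, up to sign,
\[
 Q(\wt E,\phi)+(\nabla w,\nabla\phi)-(F,\phi\cdot n).
\]
Since $n$ is orthogonal to its own derivatives and to tangential fields, the product rule gives
\begin{equation}\label{eq:splitting}
 (\nabla w,\nabla\phi)=\bigl(\nabla(w\cdot n),\nabla(\phi\cdot n)\bigr)+(\nabla Pw,\nabla P\phi)+[w\cdot n,P\phi]_{01}+[w,\phi\cdot n]_{01}.
\end{equation}
Together with Lemma~\ref{lem:identity} and $\wt E\cdot n+w\cdot n=u$, this proves \eqref{eq:E2}.
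\end{proof}

\subsection{The error of a single solve}\label{subsec:solve}

\begin{proposition}\label{prop:solve}
Assume \eqref{eq:eps} and \eqref{eq:data}. There are a constant $C_*$, independent of $M$, and a constant $C_M$ such that, for $h\le h_0(M)$,
\begin{equation}\label{eq:solve-bounds}
 \norm{E}{2}\le C_M\eps,\qquad\norm{u}{1,p}+\norm{Pw}{1,p}\le C_*\eta,\qquad\norm{Pw}{1,\infty}\le\tau^{5/4}.
\end{equation}
Moreover, for all $\chi\in H^{2s+2}(\Gamma)$,
\begin{equation}\label{eq:solve-scalar}
\begin{split}
 \bigl|\tau^{-1}(\alpha u+B\cdot n,\chi)+(u,L\chi)\bigr|
 &\le C_M\bigl(\eps+\norm{B}{2}\bigr)\norm{\chi}{H^{2s+1}}\\
 &\quad+C_M\bigl(h^2+\tau^{1/p}\eps\bigr)\norm{\chi}{H^{2s+2}} .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
We work with the quantities
\[
 y=\eps+\norm{u}{2}+\tau^{1/2}\bigl(\norm{E}{2}+\norm{F}{H^{-2}}\bigr),\qquad\omega=y/\tau+\eta,\qquad N=\norm{E}{1,p},
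\]
and show at the end that $y\lesssim\eps$. By \eqref{eq:eta} and \eqref{eq:data},
\begin{equation}\label{eq:omega}
 h\omega\le\eta\omega\lesssim y,\qquad\norm{E}{2}+\norm{B}{2}\lesssim\tau^{-1/2}y .
\end{equation}

\emph{The curvature error.} We have
\[
 e_D\cdot\wt n_h=\tau^{-1}(\alpha u+B\cdot n)+\tau^{-1}(\alpha E+B)\cdot(\wt n_h-n)+\bigl((1-I)\overline D\bigr)\cdot\wt n_h ,
\]
so $\norm{e_D\cdot\wt n_h}{2}\lesssim\omega$ by \eqref{eq:predictor} and \eqref{eq:omega}. In \eqref{eq:E1} we take $\chi=e_H$ if $s=0$, and $e_H$ minus its mean value if $s=1$. We use $\ell_h(e_H,e_H)\ge0$, $\norm{F-e_H}{H^1}\lesssim h$, \eqref{eq:predictor} and the inverse estimate $h^2\norm{\nabla\chi}{1}\lesssim h\norm{\chi}{2}$. This gives
\[
 \norm{\nabla^se_H}{2}\lesssim\omega+\tau^{1/2}\norm{F}{H^s}.
\]
Since $\norm{F}{H^s}\lesssim\norm{\nabla^sF}{2}+\norm{F}{H^{-2}}$ and $\norm{F}{H^{-2}}\le\omega$, we obtain
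\begin{equation}\label{eq:F}
 \norm{F}{H^s}+\norm{e_H}{2}\lesssim\omega,\qquad|\cA_1(\chi)|\lesssim\omega\norm{\chi}{H^s}\quad\text{for all }\chi\in H^1(\Gamma).
\end{equation}

\emph{Estimates in weak norms.} Let $\phi\in H^2(\Gamma)^3$. By \eqref{eq:interp} and \eqref{eq:F},
\[
 |(\cA_2+\cA_3)(\phi-I\phi)|\lesssim\bigl(h(N+\eta)+h^2\omega\bigr)\norm{\phi}{H^2}.
\]
H\"older's inequality with $\norm{\nabla\wt E}{4}\lesssim\eta$, the embedding $H^1\subset L^4$ and \eqref{eq:lumping} give
\[
 |\rho_2(I\phi)|+|\ell_h(e_H,I\phi\cdot\wt n_h)|\lesssim\bigl(\eta(\omega+N)+\eps+h\omega\bigr)\norm{I\phi}{H^1}.
\]
Furthermore, $\norm{I\phi}{H^1}\lesssim\norm{\phi}{H^1}+h\norm{\phi}{H^2}$ and $|\cA_3(\phi)|\lesssim\tau^{1/2}y\norm{\phi}{H^2}$. Testing \eqref{eq:E2} with $I\phi$ and using \eqref{eq:omega}, we find
\begin{equation}\label{eq:A2}
 |\cA_2(\phi)|\lesssim(y+\eta N)\norm{\phi}{H^1}+\bigl(\eta^2+hN+\tau^{1/2}y\bigr)\norm{\phi}{H^2}.
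\end{equation}
Let $\phi$ be the tangential solution of $-P\Delta\phi=Pw$ from Lemma~\ref{lem:elliptic}. Then $\cA_2(\phi)=\norm{Pw}{2}^2+[w\cdot n,\phi]_{01}$ and $\norm{w\cdot n}{2}\lesssim y$. Hence $\norm{Pw}{2}\lesssim y+\eta N$, and the same bound holds for $E=un+P\wt E+Pw$. Taking next $\phi=\chi n$ with arbitrary $\chi\in H^2(\Gamma)$, we conclude that
\begin{equation}\label{eq:weak}
 \norm{E}{2}+\norm{F}{H^{-2}}\lesssim y+\eta N\lesssim\tau(\omega+N).
\end{equation}

\emph{Estimates in $W^{1,p}$.} By \eqref{eq:GN} and \eqref{eq:weak},
\begin{equation}\label{eq:Lp}
 \norm{E}{p}+\norm{\wt E}{p}\lesssim\tau^{1/2}(\omega+N).
\end{equation}
Let either $\psi=\chi n$ with $\chi\in S$, or $\psi=P\chi$ with $\chi\in S^3$, and assume $\norm{\chi}{1,p'}=1$. We test \eqref{eq:E2} with $\phi=I\psi$. By \eqref{eq:super} and \eqref{eq:inverse},
\[
 \norm{\phi-\psi}{1,p'}+\norm{\phi-\psi}{2}\lesssim h,\qquad h\norm{\nabla\phi}{2}\lesssim h^{2/p},
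\]
and $W^{1,p'}\subset L^2$. It follows from \eqref{eq:predictor}, \eqref{eq:F} and \eqref{eq:Lp} that $\cA_2(\phi-\psi)$, $\cA_3(\phi)$, $\rho_2(\phi)$ and the two forms $[\cdot,\cdot]_{01}$ in $\cA_2(\psi)$ are all bounded by $C\tau^{1/2}(\omega+N)$. Therefore
\[
 \bigl|(\nabla u,\nabla(\psi\cdot n))+(\nabla Pw,\nabla P\psi)\bigr|
 \lesssim|(F,\psi\cdot n)|+|\ell_h(e_H,\phi\cdot\wt n_h)|+\tau^{1/2}(\omega+N).
\]

If $\psi=\chi n$, the lumping error is bounded by $Ch^{2/p}\omega$. Moreover, $W^{1,p'}\subset H^{2/p}$, and interpolation gives
\[
 |(F,\chi)|\lesssim\norm{F}{H^{-2}}^{1/p}\norm{F}{2}^{1-1/p}\lesssim\tau^{1/p}(\omega+N).
\]
If $\psi=P\chi$, then $(F,\psi\cdot n)=0$. In this case $\norm{\phi\cdot\wt n_h}{2}\lesssim\tau^{1/2}$ by \eqref{eq:predictor}, so the lumping error is bounded by $C\tau^{1/2}\omega$. By \eqref{eq:splitting} and \eqref{eq:Lp}, we may also replace $P\chi$ by $\chi$ on the left. We have thus shown that
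\begin{equation}\label{eq:tested}
 \sup_{\chi\in S}\frac{(\nabla u,\nabla\chi)}{\norm{\chi}{1,p'}}\lesssim\tau^{1/p}(\omega+N),\qquad
 \sup_{\chi\in S^3}\frac{(\nabla Pw,\nabla\chi)}{\norm{\chi}{1,p'}}\lesssim\tau^{1/2}(\omega+N).
\end{equation}

Now $E$ is the sum of a finite element function and $(I-1)Z$. Likewise, $w$ is the sum of a finite element function and $(I-1)(Z-\wt Z)$, where $Z-\wt Z=O(\tau)$. Hence \eqref{eq:interp} and \eqref{eq:super} give
\begin{equation}\label{eq:almost-FE}
 \norm{(1-I)u}{1,p}\le C_0h(1+N),\qquad\norm{(1-I)Pw}{1,r}\lesssim h\bigl(\tau+\norm{w}{1,r}\bigr),\quad r\in\{p,\infty\},
\end{equation}
with $C_0$ independent of $M$. We apply \eqref{eq:infsup}, whose constant is also independent of $M$, to $Iu$ and to the components of $I(Pw)$. With \eqref{eq:Lp}, \eqref{eq:tested} and a larger $C_0$, this yields
\begin{equation}\label{eq:strong}
 \norm{u}{1,p}\le C_0h+C_M\tau^{1/p}(\omega+N),\qquad\norm{Pw}{1,p}\lesssim\tau^{1/2}(\omega+N).
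\end{equation}
Since $E=un+P\wt E+Pw$, we can absorb $N$ and obtain
\begin{equation}\label{eq:N}
 N\lesssim\eta+\tau^{1/p-1}y,\qquad\eta N\lesssim h^2+\tau^{1/p}y\lesssim y .
\end{equation}
In particular, \eqref{eq:weak} and \eqref{eq:A2} become
\begin{equation}\label{eq:improved}
 \norm{E}{2}+\norm{F}{H^{-2}}\lesssim y,\qquad|\cA_2(\phi)|\lesssim y\norm{\phi}{H^1}+\bigl(h^2+\tau^{1/p}y\bigr)\norm{\phi}{H^2}.
\end{equation}

\emph{The scalar equation.} Let $\chi$ be smooth. By \eqref{eq:F} and \eqref{eq:omega},
\[
 |\cA_1(\chi-I\chi)|\lesssim h^{2-s}\omega\norm{\chi}{H^2}\lesssim h^{1-s}y\norm{\chi}{H^2}.
\]
The two lumping errors in \eqref{eq:E1}, tested with $I\chi$, are bounded by $Ch\omega\norm{I\chi}{H^1}$. H\"older's inequality gives
\[
 |\rho_1(I\chi)|\lesssim\Bigl(\frac\eta\tau\bigl(\norm{E}{2}+\norm{B}{2}\bigr)+\eps\Bigr)\norm{I\chi}{H^1}+\eta\omega\norm{I\chi}{s,4}.
\]
Both norms of $I\chi$ are bounded by $C(\norm{\chi}{H^{2s+1}}+h\norm{\chi}{H^{2s+2}})$, and $h\norm{B}{2}\lesssim\tau^{3/4}\eps$. By \eqref{eq:improved}, the last three terms in the definition of $\cA_1(\chi)$ are bounded by
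\[
 C\bigl(y+\norm{B}{2}\bigr)\norm{\chi}{H^{s+1}}+C\tau y\norm{\chi}{H^{2s+2}}.
\]
Altogether, \eqref{eq:E1} implies
\[
 \bigl|\tau^{-1}(\alpha u+B\cdot n,\chi)+(F,(-\Delta)^s\chi)\bigr|\lesssim\bigl(y+\norm{B}{2}\bigr)\norm{\chi}{H^{2s+1}}+\tau^{3/4}y\norm{\chi}{H^{2s+2}}.
\]
We eliminate $F$ by using \eqref{eq:improved} with $\phi=((-\Delta)^s\chi)n$. The result is \eqref{eq:solve-scalar} with $y$ in place of $\eps$. By density it holds for all $\chi\in H^{2s+2}(\Gamma)$.

\emph{Conclusion.} Take $\chi=(\alpha/\tau+L)^{-1}u$. The spectral theorem gives
\[
 \tau^{-1}\norm{\chi}{2}+\tau^{-1/4}\norm{\chi}{H^{2s+1}}+\norm{\chi}{H^{2s+2}}\lesssim\norm{u}{2}.
\]
Therefore
\[
 \norm{u}{2}\lesssim\norm{B\cdot n}{2}+\tau^{1/4}\bigl(y+\norm{B}{2}\bigr)+h^2+\tau^{1/p}y\lesssim\eps+\tau^{1/p}y .
\]
With \eqref{eq:improved} this gives $y\lesssim\eps+\tau^{1/p}y$, and hence $y\lesssim\eps$. This proves \eqref{eq:solve-scalar} and the first bound in \eqref{eq:solve-bounds}.

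By \eqref{eq:eta} and \eqref{eq:N}, we now have $\omega\lesssim\tau^{-3\gamma}\eta$ and $N\lesssim\eta$. Since $1/p=4\gamma$, \eqref{eq:strong} gives
\[
 \norm{u}{1,p}+\norm{Pw}{1,p}\le C_0h+C_M\tau^\gamma\eta\le(C_0+1)\eta
\]
for small $h$. Finally, \eqref{eq:inverse}, \eqref{eq:almost-FE}, \eqref{eq:strong} and \eqref{eq:Lipschitz} give
\[
 \norm{Pw}{1,\infty}\lesssim h^{-2/p}\tau^{1/2-3\gamma}\eta+h\tau^{7/8}\lesssim\tau^{11/8-3\gamma}.
\]
The exponent exceeds $5/4$ because $\gamma<1/64$. This proves the last bound in \eqref{eq:solve-bounds}.
\end{proof}

Proposition~\ref{prop:solve} also applies to the solves of the starting procedure. The following consequence is proved in Appendix~\ref{app:start}.

\begin{lemma}[Starting values]\label{lem:start}
Let $\eps_*=\tau^q+h^2$. For small $h$ the starting procedure is well defined. With $X_h^j$ lifted to $\Gamma^0$ by $\Pi_0$, it satisfies
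\begin{equation}\label{eq:start}
 \norm{X_h^j-Y^{0,j}}{2}\lesssim\eps_*,\qquad\norm{X_h^j-Y^{0,j}}{1,p}\lesssim\eta(\eps_*),\qquad0\le j\le q-1 .
\end{equation}
\end{lemma}

\subsection{Change of the reference parametrization}

The next lemma relates an error measured along the approximation flow to the height function.

\begin{lemma}\label{lem:change}
Let $|t-t'|\le q\tau$ and $Z=Y_{t,t'}$. Denote the normals of $\Gamma(t)$ and $\Gamma(t')$ by $n$ and $n'$.

\textup{(i)} Let $E:\Gamma(t)\to\R^3$ satisfy $\norm{E}{1,\infty}\le\tau^{3/4}$. Then $\Psi=\Pi_{t'}(Z+E)$ is a bi-Lipschitz homeomorphism onto $\Gamma(t')$, and there is a function $v$ on $\Gamma(t')$ such that
\begin{equation}\label{eq:representation}
 Z+E=(\Id+vn')\circ\Psi .
\end{equation}
For $\sigma=\Psi-Z$, $j\in\{0,1\}$ and $1\le r\le\infty$,
\[
 \norm{v}{j,r}+\norm{\sigma}{j,r}\lesssim\norm{E}{j,r},\qquad\norm{\sigma}{1,\infty}\lesssim\norm{PE}{1,\infty}+\tau\norm{E}{1,\infty}.
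\]

\textup{(ii)} Let $\Psi=Z+\sigma:\Gamma(t)\to\Gamma(t')$ and $v$ satisfy
\[
 \norm{\sigma}{1,\infty}+\norm{v}{1,\infty}\lesssim\tau^{3/4},\qquad\norm{\sigma}{\infty}+\norm{v}{1,4}\lesssim\tau ,
\]
and define $E$ by \eqref{eq:representation}. Then
\[
 \norm{E}{2}+\tau^{-3/4}\norm{E\cdot n-v\circ Z}{2}+\tau^{-1}\norm{E\cdot n-v\circ Z}{4/3}\lesssim\norm{\sigma}{2}+\norm{v}{2}.
\]
\end{lemma}

\begin{proof}
(i) We have $\sigma=\Pi_{t'}(Z+E)-\Pi_{t'}(Z)$ and $v\circ\Psi=d_{t'}(Z+E)-d_{t'}(Z)$. By the fundamental theorem of calculus, both are products of $E$ with coefficients bounded in $W^{1,\infty}$. This gives the homeomorphism property and the first estimate.

Let $P'$ be the projection orthogonal to $n'\circ Z$. Since $\Pi_{t'}(Z+E-P'E)=Z$, the function $\sigma$ is also the product of $P'E$ with such a coefficient. The second estimate follows from $P'=P+O(\tau)$.

(ii) The bound on $E=\sigma+(vn')\circ\Psi$ is immediate. Both $Z$ and $\Psi$ have values in $\Gamma(t')$, so $|\sigma\cdot(n'\circ Z)|\lesssim|\sigma|^2$. Moreover, $|n'\circ Z-n|+|n'\circ\Psi-n|\lesssim\tau$. Hence
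\[
 |E\cdot n-v\circ Z|\lesssim\tau\bigl(|\sigma|+|v\circ\Psi|\bigr)+|v\circ\Psi-v\circ Z| .
\]
The maps $\Psi_\mu=\Pi_{t'}(Z+\mu\sigma)$, $0\le\mu\le1$, are uniformly bi-Lipschitz, and almost everywhere
\[
 |v\circ\Psi-v\circ Z|\lesssim|\sigma|\int_0^1|\nabla v|\circ\Psi_\mu\dd\mu .
\]
The right-hand side is bounded by $C\norm{\sigma}{2}\norm{\nabla v}{\infty}$ in $L^2$ and by $C\norm{\sigma}{2}\norm{\nabla v}{4}$ in $L^{4/3}$.
\end{proof}

\subsection{Error estimate}

Let $\Lambda^m=\Pi_{t_m}\circ X_h^m$. The deviation of the projected mesh from the approximation flow in one step is
\[
 \xi^m=\Lambda^{m+1}-Y^{m,m+1}\circ\Lambda^m\qquad\text{on }\Gamma_h^0 .
\]
The flow maps extend smoothly to the tubular neighborhoods, with uniform bounds. As long as the gradients of the maps $\Lambda^i$ are bounded, a telescoping sum therefore gives
\begin{equation}\label{eq:telescope}
 \norm{\Lambda^j-Y^{m,j}\circ\Lambda^m}{}+\norm{\Lambda^m-Y^{j,m}\circ\Lambda^j}{}\lesssim\sum_{i=j}^{m-1}\norm{\xi^i}{},\qquad j\le m,
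\end{equation}
both in $L^2(\Gamma_h^0)$ and in $W^{1,\infty}(\Gamma_h^0)$. Choose $c_1\ge1$ such that $Y_{t,t+\tau}$ changes the lengths of tangent vectors by factors between $e^{-c_1\tau/2}$ and $e^{c_1\tau/2}$. Set $\kappa_m=2e^{c_1t_m}$ and $\kappa=2e^{c_1T}$.

\begin{lemma}[Error estimate]\label{lem:error}
There are constants $M_0,M_1,M_2,\lambda\ge1$ with the following property. Put
\[
 \eps_m=M_2e^{\lambda t_m}\bigl(\tau^q+h^2|\log h|\bigr),\qquad\eta_m=\eta(\eps_m).
\]
For small $h$ and $t_m\le T$, the map $X_h^m$ is well defined and $\kappa_m$-regular over $\Gamma^m$, and
\begin{equation}\label{eq:induction}
\begin{aligned}
 \norm{u^m}{2}&\le\eps_m,&\norm{u^m}{1,p}&\le M_0\eta_m,\\
 \norm{\xi^{m-1}}{2}&\le M_1\eps_m,&\norm{\xi^{m-1}}{1,\infty}&\le\tau^{3/4}\quad(m\ge1).
\end{aligned}
\end{equation}
For $m\ge q$ we have in addition $\norm{\xi^{m-1}}{1,\infty}\lesssim\tau^{5/4}$.
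\end{lemma}

\begin{proof}
The constants are chosen in the order $M_0$, $M_1$, then $M_2$ and $\lambda$, and finally $h_0$. No hidden constant depends on $M_2$ or $\lambda$. Since $q\ge2$ and $h\lesssim\tau$, all $\eps_m$ satisfy \eqref{eq:eps} for small $h$.

For $m\le q-1$, the assertions follow from \eqref{eq:start}, \eqref{eq:Lipschitz} and Lemma~\ref{lem:change}(i) with $t=0$, provided that $M_0$, $M_1$ and $M_2$ are large. We also obtain $\norm{u^j}{2}\lesssim\eps_*$ for $j\le q-1$. Now let $m\ge q-1$ and $t_{m+1}\le T$, and assume the assertions up to the index $m$. Since $u^jn$ is the difference of a lifted finite element function and $\Id$, \eqref{eq:Lipschitz} gives $\norm{u^j}{1,\infty}\le\tau^{3/4}$ for $j\le m$.

\emph{The previous time levels.} We lift all finite element functions to $\Gamma^m$ by $\Lambda^m$, and $n$ and $P$ refer to $\Gamma^m$. For $m-q<j\le m$, set
\[
 E^j=X_h^j-Y^{m,j},\qquad\sigma^j=\Lambda^j\circ(\Lambda^m)^{-1}-Y^{m,j},\qquad U^j=u^j\circ Y^{m,j}.
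\]
By \eqref{eq:telescope}, $\norm{\sigma^j}{2}\lesssim M_1\eps_m$ and $\norm{\sigma^j}{1,\infty}\lesssim\tau^{3/4}$. By \eqref{eq:GN}, it follows that $\norm{\sigma^j}{\infty}\le\tau$ for small $h$. Lemma~\ref{lem:change}(ii) with $v=u^j$ gives
\begin{equation}\label{eq:history}
 \norm{E^j}{2}+\tau^{-3/4}\norm{E^j\cdot n-U^j}{2}+\tau^{-1}\norm{E^j\cdot n-U^j}{4/3}\lesssim M_1\eps_m .
\end{equation}
Consequently, for small $h$ the errors $B_l=\sum_{j=1}^l\delta_{l,j}E^{m+1-j}$ satisfy
\[
 \norm{B_l\cdot n}{2}+\tau^{1/4}\norm{B_l}{2}\le C\eps_m,
\]
with $C$ independent of $M_1$.

\emph{The new surface.} Let $Z_l$ be the families of Proposition~\ref{prop:flows} at $t=t_m$, and let $E_l=X_{h,l}^{m+1}-Z_l$. Then $E_0=u^mn$, and in particular $PE_0=0$. We apply Proposition~\ref{prop:solve} with $\eps=\eps_m$ for $l=1,\dots,q$ in turn. At each stage, \eqref{eq:data} holds with a constant $M$ that depends on $M_0$ but not on $M_1$. Since $PE_l=\sum_{i\le l}P(E_i-E_{i-1})$, we obtain for $1\le l\le q$
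\[
 \norm{E_l}{2}\le C(M_0)\eps_m,\qquad\norm{E_l}{1,p}\le CC_*\eta_m,\qquad\norm{PE_l}{1,\infty}\le q\tau^{5/4},
\]
where $CC_*$ is independent of $M_0$.

Next, we apply Lemma~\ref{lem:change}(i) to $E^{m+1}:=E_q$ and $Z=Z_q=Y^{m,m+1}$. This is allowed by \eqref{eq:Lipschitz}. Here $\Lambda^{m+1}=\Psi\circ\Lambda^m$, $v=u^{m+1}$ and $\xi^m=\sigma\circ\Lambda^m$. Therefore
\begin{equation}\label{eq:new}
 \norm{u^{m+1}}{2}+\norm{\xi^m}{2}\le C(M_0)\eps_m,\qquad\norm{u^{m+1}}{1,p}\le CC_*\eta_m,\qquad\norm{\xi^m}{1,\infty}\lesssim\tau^{5/4}.
\end{equation}
We fix $M_0\ge CC_*$ and then $M_1\ge C(M_0)$. By the last bound in \eqref{eq:new}, $\Psi$ changes lengths by factors between $e^{-c_1\tau}$ and $e^{c_1\tau}$. Also $|\mathrm d(Z+E_q)z|\le2|z|$. Hence $X_h^{m+1}$ is $\kappa_{m+1}$-regular. It only remains to prove $\norm{u^{m+1}}{2}\le\eps_{m+1}$. From now on, hidden constants may depend on $M_0$ and $M_1$.

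\emph{The equation for the height function.} By \eqref{eq:new} and Lemma~\ref{lem:change}(ii), the estimate \eqref{eq:history} also holds for $j=m+1$, with $U^{m+1}=u^{m+1}\circ Y^{m,m+1}$. In \eqref{eq:solve-scalar} for the last stage, we replace each $E^j\cdot n$ by $U^j$. In the difference quotient we use the $L^{4/3}$ bound of \eqref{eq:history} and $H^1\subset L^4$. In the term with $L$ we use the $L^2$ bound. This gives, on $\Gamma^m$,
\begin{equation}\label{eq:height}
 \Bigl|\frac1\tau\sum_{i=0}^q\delta_{q,i}(U^{m+1-i},\chi)+(U^{m+1},L\chi)\Bigr|
 \lesssim\eps_m\norm{\chi}{H^{2s+1}}+\bigl(h^2+\tau^{1/p}\eps_m\bigr)\norm{\chi}{H^{2s+2}}.
\end{equation}
The same estimate and \eqref{eq:new} hold for all earlier steps.

Put $k=m+1$ and $v^j=u^j\circ Y^{k,j}$ on $\Gamma^k$. For a function $\chi$ on $\Gamma^k$ and $q\le j\le k$, we test \eqref{eq:height} on $\Gamma^{j-1}$ with $\chi\circ Y^{j-1,k}$ times the area element of $Y^{j-1,k}$. The first term then becomes the difference quotient of the functions $v^j$ on $\Gamma^k$. The second term becomes $(v^j,L'\chi)$, where the coefficients of $L'$ differ from those of the operator $L$ of $\Gamma^k$ by $O(t_{k-j+1})$. Since $\norm{v^j}{2}\lesssim\eps_{j-1}$ by \eqref{eq:new}, we obtain
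\begin{equation}\label{eq:frozen}
\begin{split}
 \Bigl|\frac1\tau\sum_{i=0}^q\delta_{q,i}(v^{j-i},\chi)+(v^j,L\chi)\Bigr|
 &\lesssim\eps_{j-1}\norm{\chi}{H^{2s+1}}\\
 &\quad+\bigl(h^2+\tau^{1/p}\eps_k+t_{k-j+1}\eps_{j-1}\bigr)\norm{\chi}{H^{2s+2}}.
\end{split}
\end{equation}

\emph{The normal error.} Define $\beta_i$ by $(\delta_q(\zeta)+\mu)^{-1}=\sum_{i\ge0}\beta_i(\mu)\zeta^i$. For $q\le6$,
\begin{equation}\label{eq:kernel}
 |\beta_i(\mu)|+(i+1)\mu|\beta_i(\mu)|\le C,\qquad\mu\ge0,\quad i\ge0 .
\end{equation}
This is a standard consequence of the stability of the BDF methods \cite[Chapter~10]{Thomee}, and we recall the argument. The only zero of $\delta_q$ in the closed unit disc is the simple zero $\zeta=1$, and $\delta_q+\mu$ has no zero there for $\mu>0$. For small $\mu$, the only zero in a disc $|\zeta|\le1+c$ is $1+\mu+O(\mu^2)$. Cauchy's formula then gives $|\beta_i(\mu)|\lesssim e^{-i\mu/2}+(1+c)^{-i}$. For all other $\mu$, the function $\mu/(\delta_q(\zeta)+\mu)$ is uniformly bounded in a disc of radius $1+c'$, so that $\mu|\beta_i(\mu)|\lesssim(1+c')^{-i}$.

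Let $\chi^j=\beta_{k-j}(\tau L)v^k$. By \eqref{eq:kernel}, the spectral theorem and interpolation,
\[
 \norm{\chi^j}{2}+t_{k-j+1}^{3/4}\norm{\chi^j}{H^{2s+1}}+t_{k-j+1}\norm{\chi^j}{H^{2s+2}}\lesssim\norm{v^k}{2}.
\]
We take $\chi=\tau\chi^j$ in \eqref{eq:frozen} and sum the expressions inside the absolute value over $q\le j\le k$. By the definition of $\beta_i$, the sum equals $\norm{v^k}{2}^2$ plus a bounded number of terms that contain one of $v^0,\dots,v^{q-1}$. These terms are bounded by $C\eps_*\norm{v^k}{2}$. Hence
\[
 \norm{v^k}{2}\lesssim\eps_*+\tau\sum_{j=q}^kt_{k-j+1}^{-3/4}\eps_{j-1}+|\log\tau|\bigl(h^2+\tau^{1/p}\eps_k\bigr).
\]
We have $\eps_{j-1}=e^{-\lambda t_{k-j+1}}\eps_k$, $\int_0^\infty t^{-3/4}e^{-\lambda t}\dd t\lesssim\lambda^{-1/4}$ and $|\log\tau|\lesssim|\log h|$. Since $v^k=u^{m+1}$, it follows that
\[
 \norm{u^{m+1}}{2}\le C\bigl(M_2^{-1}+\lambda^{-1/4}+\tau^{1/p}|\log\tau|\bigr)\eps_{m+1},
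\]
with $C$ independent of $M_2$ and $\lambda$. We choose $M_2$ and $\lambda$ large and then $h_0$ small. This gives $\norm{u^{m+1}}{2}\le\eps_{m+1}$ and completes the induction.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:start} and~\ref{lem:error} give the unique solvability, the $\kappa$-regularity and the bound on $\norm{u^m}{2}$. The surface $\Gamma_h^m$ is the normal graph of $u^m$ over $\Gamma^m$, and $\norm{u^m}{1,\infty}\le\tau^{3/4}$. The symmetric difference of the enclosed regions is therefore
\[
 \{x+\mu\,u^m(x)n(x):x\in\Gamma^m,\ 0\le\mu\le1\}
\]
up to a null set, and its volume is at most $C\norm{u^m}{1}$. This proves \eqref{eq:main}.

By \eqref{eq:telescope} and the bounds on $\xi^i$ in Lemma~\ref{lem:error},
\[
 \norm{\Lambda^m-Y^{0,m}\circ\Pi_0}{1,\infty}\lesssim q\tau^{3/4}+m\tau^{5/4}\lesssim\tau^{1/4}.
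\]
Moreover, $\norm{X_h^m-\Lambda^m}{1,\infty}\lesssim\tau^{3/4}$. The velocity \eqref{eq:velocity} is $Vn+W_0+O(\tau)$, so $Y^{0,m}-Y^{[0]}(t_m)=O(\tau)$ in $C^1$. Combining the three estimates gives \eqref{eq:mesh}.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem:start}}\label{app:start}

\begin{proof}[Proof of Lemma~\ref{lem:start}]
We carry out the starting procedure with families on $\Gamma^0$. We start from $\overline U\equiv\Id$ and replace every BGN solve by Lemma~\ref{lem:formal}(i). All values $\overline U(j)$ and all stage values are then $\Id+O(\tau)$, and all triples that occur are consistent.

The discrete procedure starts from $X_h^0$, whose lift differs from $\Id$ by $O(h^2)$ in $L^\infty$ and by $O(h)$ in $W^{1,\infty}$. It consists of a fixed number of solves and of linear combinations with fixed coefficients. We apply Proposition~\ref{prop:solve} with $\eps=\eps_*$ to each solve, increasing $M$ each time. Thus all systems are uniquely solvable, and the final polynomials satisfy
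\[
 \norm{U(j)-\overline U(j)}{2}\lesssim\eps_*,\qquad\norm{U(j)-\overline U(j)}{1,p}\lesssim\eta(\eps_*),\qquad0\le j\le q-1 .
\]
Since $\tau^q\le\eps_*\lesssim\eta(\eps_*)$, it remains to show that $\overline U(j)=Y^{0,j}+O(\tau^q)$ at the end of the procedure.

Let $U_*$ be the polynomial of degree at most $q-1$ with $U_*(j)=Y^{0,j}$ for $0\le j\le q-1$. Then $U_*(j)=Y^{0,j}+O(\tau^q)$ for every fixed integer $j$. The residual \eqref{eq:residual} is invariant under reparametrization. We may therefore take the families of Proposition~\ref{prop:flows} at $t=m\tau$ and compose them with $Y^{0,m}$. Applying Lemma~\ref{lem:formal}(ii) with $r=q$ to each of the first $q-1$ stages, we obtain
\begin{equation}\label{eq:fixed-point}
 \Theta_m(U_*)=O(\tau^q),\qquad0\le m\le q-2 .
\end{equation}

Suppose now that $\overline U=U_*+\tau^r\pi+O(\tau^{r+1})$ with $1\le r\le q-1$. Here $\pi$ is a polynomial of degree at most $q-1$ with $\pi(0)=0$, whose coefficients are smooth fields on $\Gamma^0$. Initially this holds with $r=1$. Applying Lemma~\ref{lem:formal}(ii) to each stage gives $\mathcal T_m(\overline U)-\mathcal T_m(U_*)=\tau^rg+O(\tau^{r+1})$, where
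\[
 \Bigl(\delta_{q-1,0}\,g+\sum_{j=1}^{q-1}\delta_{q-1,j}\,\pi(m+1-j)\Bigr)\cdot n=0,\qquad P\Delta g=P\Delta\pi(m).
\]
The BDF formula with $q-1$ steps differentiates $\pi$ exactly. Together with \eqref{eq:fixed-point}, this shows that $\Theta_m(\overline U)=\tau^r\vartheta_m+O(\tau^{r+1})$, where $\vartheta_m=g-\pi(m+1)$ satisfies
\begin{equation}\label{eq:theta}
 \delta_{q-1,0}\,\vartheta_m\cdot n=-\pi'(m+1)\cdot n,\qquad P\Delta\vartheta_m=-P\Delta\bigl(\pi(m+1)-\pi(m)\bigr).
\end{equation}

By the first identity in \eqref{eq:theta}, correction (A) produces a new leading coefficient $\pi$ with $\pi'(m+1)\cdot n=0$ for $0\le m\le q-2$. Hence $\pi\cdot n\equiv0$. In the following correction (B), we therefore have $\vartheta_m\cdot n=0$, so $\pi\cdot n$ remains zero. By the second identity in \eqref{eq:theta}, the leading coefficient after (B) satisfies $P\Delta(\pi(m+1)-\pi(m))=0$ for $0\le m\le q-2$. Hence $P\Delta\pi\equiv0$, and Lemma~\ref{lem:elliptic} gives $\pi\equiv0$.

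Each pair of corrections thus increases $r$ by one. After $q-1$ pairs, we have $\overline U=U_*+O(\tau^q)$. This proves \eqref{eq:start}.
\end{proof}

\end{document}
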